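\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Distortion between Penner and Strebel coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-map of Teichm\"uller space obtained by reading Penner's simplicial coordinates as Strebel coordinates. We disprove the Bounded Distortion Conjecture for this map and find the sharp order of the distortion: a surface with small systole $\ell$ differs from its image by a dilatation comparable to $1/(\ell\log(1/\ell))$. We also compare the two geometries with constants independent of the topology, and show that no topology-free bound on the dilatation holds in the thick part.
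\end{abstract}

\tableofcontents

\section{Introduction}

The Teichm\"uller space $\T_{g,n}$ of a surface of genus $g$ with $n\ge1$ punctures has two classical parametrizations by metric ribbon graphs. Both depend on positive weights $p=(p_1,\dots,p_n)$ at the punctures. The first is due to Penner \cite{Pen87} and Bowditch--Epstein \cite{BE}. It assigns to a hyperbolic surface the cut locus of the horocycles of lengths $p_i$, with edge lengths given by the \emph{simplicial coordinates}. The second comes from Strebel's theorem \cite{Str,Har}. It assigns to a Riemann surface the critical graph of a quadratic differential made of half-infinite cylinders of circumferences $p_i$. Following the first assignment by the inverse of the second gives a bijection
\[
\Phi=\Phi_p:\T_{g,n}\to\T_{g,n}
\]
which commutes with the mapping class group. Section~\ref{sec:prelim} contains the precise definitions. We assume throughout that $3g-3+n\ge1$.

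The \emph{Bounded Distortion Conjecture} in Penner's problem list \cite{Pen06} asserts that $\Phi$ has bounded distortion in the Teichm\"uller metric $d_T$. Penner's coordinates come from a convex hull in Minkowski space, so this would be a counterpart of Sullivan's theorem on convex hulls in hyperbolic space \cite{EM}. One can read the conjecture as saying that $\Phi$ moves points a bounded distance, or that it changes distances by bounded factors. Both readings turn out to be false, for every $g$, $n$ and $p$.

Our main result determines the displacement up to an additive constant. We write $K=e^{2d_T}$ for the extremal dilatation and $\sys(X)$ for the length of the shortest closed geodesic of $X$.

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:intro_main}
Let $X\in\T_{g,n}$ and $\ell=\min(\sys(X),1/e)$. There is $C=C(g,n,p)$ such that
\[
\frac{C^{-1}}{\ell\log(1/\ell)}\le K(X,\Phi X)\le\frac{C}{\ell\log(1/\ell)}.
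\]
\end{thm}

\begin{cor}[See Corollary~\ref{cor:lip}]
Neither $\Phi$ nor $\Phi^{-1}$ is Lipschitz for $d_T$, even if an additive error is allowed.
\end{cor}

Our method is taken from the work of \v Sari\'c, Wang and Wolfram on diamond shears \cite{SWW}, which builds on Kahn--Markovi\'c \cite{KM}. They cut the hyperbolic plane along the tree dual to the Farey tessellation and write each cell as the region above a graph, in a coordinate normalized by a horocycle. A map between cells is then obtained by translating vertical lines, and its distortion is a local function of the diamond shears, that is, of the logarithms of Penner's $\lambda$-lengths. For the Ford horocycles their tree is the Bowditch--Epstein cut locus. We apply the construction to an arbitrary cut locus and flatten each graph to a horizontal line. The resulting surface is exactly $\Phi X$.

Flattening does not control extremal lengths, but it controls lengths with universal constants. Let $y=e^{-\delta}$, where $\delta$ is the signed distance in $X$ to the horoballs at the cusps. Let $L(\gamma)$ be the length of the homotopy class $\gamma$ in the flat Strebel metric of $\Phi X$.

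\begin{thm}[See Theorem~\ref{thm:length}]\label{thm:intro_length}
For all $g$, $n$, $p$ and every closed geodesic $\gamma$ of $X\in\T_{g,n}$,
\[
\frac1\pi\int_\gamma y\,\dd s\le L(\gamma)\le\int_\gamma y\,\dd s .
\]
\end{thm}

This is the main input to Theorem~\ref{thm:intro_main}. Its proof rests on the fact that $\lambda$-lengths increase along every path of the cut locus that moves away from the cusps. The same flattening gives an explicit bound on the dilatation.

\begin{prop}[See Proposition~\ref{prop:angle}]\label{prop:intro_angle}
Let $\alpha$ be the smallest angle of the Euclidean triangles whose sides are the $\lambda$-lengths of a triangulation dual to the cut locus. Then
\[
\cosh\big(2d_T(X,\Phi X)\big)\le1/\sin\alpha .
\]
\end{prop}

In view of Theorem~\ref{thm:intro_main}, one might hope to save the conjecture by asking for a bound that depends on the systole alone. Our last result rules this out.

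\begin{thm}[See Theorem~\ref{thm:thick}]
For every large even $n$ there are $X\in\T_{0,n}$ with $\sys(X)>3$ and weights with $\max p_i\le2\min p_i$ such that $c\,n/\log n\le K(X,\Phi_pX)\le6n$, where $c>0$ is absolute.
\end{thm}

We know of no earlier resolution of the conjecture. The closest results are those of Mondello \cite{Mon}, who joined the two parametrizations by a continuous family using surfaces with geodesic boundary, and of McShane and Penner \cite{MP}, who described the curves that are pinched when $\lambda$-lengths degenerate. For convex hulls in hyperbolic space, a similar exponential discrepancy between the lengths of short curves appears in the work of Bridgeman and Canary \cite{BC}. The annuli used in Section~\ref{sec:strebel} are instances of the expanding annuli of Minsky \cite{Min92}, see also Rafi \cite{Raf}.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:prelim} collects facts on extremal length and defines $\Phi$. In Section~\ref{sec:cells} we compare $X$ and $\Phi X$ cell by cell. Section~\ref{sec:strebel} estimates extremal lengths on a Strebel surface in terms of its graph. The main theorem is proved in Section~\ref{sec:systole}, and Section~\ref{sec:thick} gives the examples in the thick part.

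\section{Preliminaries}\label{sec:prelim}

\subsection{Extremal length}

A \emph{curve} is a free homotopy class of closed curves that is neither trivial nor peripheral. We write $i(\cdot,\cdot)$ for geometric intersection number and $\ell_X(\beta)$ for hyperbolic length. The extremal length $\Ext_X(\beta)$ is the supremum of the squared length of $\beta$ over conformal metrics of area one on $X$. If $\beta$ is the core of an embedded annulus of modulus $m$, then $\Ext_X(\beta)\le1/m$. For simple curves we have
\begin{gather}
K(X,Y)=K(Y,X)=\sup_\beta\frac{\Ext_X(\beta)}{\Ext_Y(\beta)},\label{eq:ker}\\
i(\alpha,\beta)^2\le\Ext_X(\alpha)\Ext_X(\beta),\label{eq:int}\\
\frac{\ell_X(\beta)^2}{\operatorname{Area}(X)}\le\Ext_X(\beta)\le\tfrac12\ell_X(\beta)e^{\ell_X(\beta)/2}.\label{eq:mas}
\end{gather}
See \cite{Ker}, \cite{Min93} and \cite{Mas} respectively. We also use the standard description of a short marking. A geodesic segment is \emph{minimizing} if its length is the distance in $X$ between its endpoints.

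\begin{thm}[See \cite{Bus,Min96}]\label{thm:marking}
There is $C=C(g,n)$ with the following property. Every $X\in\T_{g,n}$ has a pants decomposition $\{\gamma_j\}$, containing all simple geodesics of length at most $1/e$, and simple curves $\kappa_j$ with $i(\kappa_j,\gamma_j)>0$, such that:
\begin{enumerate}
\item[(i)] each $\gamma_j$ and each $\kappa_j$ is represented by a concatenation of at most $C$ minimizing segments;
\item[(ii)] every simple curve $\beta$ satisfies
\[
\Ext_X(\beta)\le C\sum_j\Big(\frac{i(\beta,\gamma_j)^2}{\ell_X(\gamma_j)}+i(\beta,\kappa_j)^2\Big).
\]
\end{enumerate}
\end{thm}

Here $\{\gamma_j\}$ is a Bers decomposition. The transversal $\kappa_j$ consists of at most two perpendicular crossings of the collar of $\gamma_j$, together with arcs of bounded length along which the injectivity radius is bounded below. Each half of a perpendicular crossing is minimizing, as is each third of a short geodesic, and this gives (i). Part (ii) is the upper bound in \cite[Thms.\,4.2 and 4.3]{Min96}, with the twisting and the length in the thick part bounded by intersection numbers with the marking.

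\subsection{The spine and its cells}\label{sec:spine}

Fix $X$ and $p$. In the universal cover, place a horoball at each lift of the $i$-th cusp so that the primitive parabolic translates its boundary by length $p_i$. These horoballs may overlap. For such a horoball $B$, let $y_B=\Im z$ in any half-plane coordinate in which $B=\{\Im z>1\}$. The \emph{height}
\[
y=\max_By_B
\]
descends to $X$, and $\log y$ is $1$-Lipschitz. The \emph{spine} $G\subset X$ is the set where the maximum is attained more than once. It is a finite graph onto which $X$ deformation retracts \cite{BE}. Its vertices have valence at least $3$, so it has at most
\[
N:=6g-6+3n
\]
edges. The dual of $G$ is Penner's ideal cell decomposition, and we fix an ideal triangulation $\Delta$ refining it. For a curve $\beta$ we set
\[
|\beta|=\sum_{a\in\Delta}i(\beta,a).
\]
The class $\beta$ contains a unique reduced (non-backtracking) cycle of $G$, which has at most $|\beta|$ edges. Putting two simple curves in normal position with respect to $\Delta$ shows that $i(\alpha,\beta)\le|\alpha||\beta|$.

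The \emph{$\lambda$-length} of two horoballs at signed distance $d$ is $\lambda=e^{d/2}$. If $B=\{\Im z>1\}$ and $B'$ is centered at $c\in\mathbb R$, then $B'$ has Euclidean diameter $\lambda^{-2}$ and $y_{B'}=\lambda^{-2}\Im z/|z-c|^2$. So $y_B=y_{B'}$ on the semicircle $|z-c|=1/\lambda$. It follows that cutting $X$ along $G$ leaves one \emph{cell} for each cusp,
\[
C_i=\{x+\mathrm iy: y\ge u_i(x)\}/(x\sim x+p_i),
\]
on which the height is the coordinate $y$. The graph of $u_i$ consists of finitely many circular arcs. The arc corresponding to an edge $e$ has radius $r(e)=1/\lambda(e)$, where $\lambda(e)$ is the $\lambda$-length of the two horoballs that $e$ separates.

The two sides of $e$ are exchanged by a hyperbolic reflection, so the measure $|\dd x|$ on $e$ is the same from both sides. We call
\[
w(e)=\int_e|\dd x|
\]
the \emph{width} of $e$. From a point of $e$ there is a vertical ray to a cusp on either side, and $e$ bisects the angle $\theta$ between these rays. Hence, with $\dd s$ the hyperbolic arclength,
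\begin{equation}\label{eq:slope}
\sin\frac\theta2=\frac{y}{r(e)},\qquad1+u_i'^2=\frac{r(e)^2}{y^2},\qquad|\dd x|=y\sin\frac\theta2\,\dd s .
\end{equation}

\begin{lem}\label{lem:triangle}
Let $a,b,c$ be the $\lambda$-lengths of a triangle of $\Delta$, and let $v$ be the corresponding vertex of $G$. Then $a,b,c$ are the sides of a Euclidean triangle. If $\varphi$ is its angle opposite to $c$, then $c\,y(v)=\sin\varphi$.
\end{lem}

\begin{proof}
Put the common end of the sides $a$ and $c$ at $\infty$. Then $v$ lies on two semicircles of radii $1/a$ and $1/c$ whose centers are $b/(ac)$ apart. The centers and $v$ span a Euclidean triangle with sides $c/(ac)$, $a/(ac)$ and $b/(ac)$. Its angle at the center of the semicircle of radius $1/c$ is $\varphi$.
\end{proof}

In this picture the horizontal offset of $v$ from that center is $\cos\varphi/c=(a^2+b^2-c^2)/(2abc)$. Adding the offsets at the two ends of an edge, we see that $2w(e)$ is Penner's simplicial coordinate.

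\subsection{Strebel surfaces and the map $\Phi$}

The \emph{Strebel surface} of a metric ribbon graph is obtained by gluing a flat half-infinite cylinder to each face.

\begin{df}
The surface $\Phi X$ is the Strebel surface of $(G,w)$. Its cylinders are $\{y\ge0\}/(x\sim x+p_i)$, and it is marked by the homeomorphism $X\to\Phi X$ given on $C_i$ by $x+\mathrm iy\mapsto x+\mathrm i(y-u_i(x))$.
\end{df}

By \cite{Pen87,BE,Str}, $\Phi$ is an equivariant bijection. It does not change when $p$ is multiplied by a constant. Vertical projection of the cylinders onto $G$ does not increase flat length, so $L(\gamma)$ is the total width of the reduced cycle of $\gamma$.

\begin{ex}
Take a once-punctured torus with $\lambda$-lengths $a,b,\sqrt{a^2+b^2}$. The geodesic disjoint from the first arc has length $\ell$ with $\sinh(\ell/2)=a/b$. The spine consists of two loops whose widths have ratio $a^2/b^2=\sinh^2(\ell/2)$. This polynomial relation between widths and hyperbolic lengths is the source of the logarithm in Theorem~\ref{thm:intro_main}.
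\end{ex}

\section{Cell-by-cell comparison}\label{sec:cells}

No constant in this section depends on $g$, $n$ or $p$.

\subsection{An explicit quasiconformal map}

\begin{prop}\label{prop:angle}
Let $M$ be the maximum of $r(e)/y$ over all points of all edges $e$ of $G$. Let $\alpha$ be the smallest angle of the Euclidean triangles in Lemma~\ref{lem:triangle}. Then
\[
\cosh\big(2d_T(X,\Phi X)\big)\le M\le1/\sin\alpha .
\]
\end{prop}

\begin{proof}
We use the vertical extension of \cite[Sec.\,5.2]{SWW}, followed by a vertical dilation. On $C_i$ put
\[
f(x+\mathrm iy)=x+\mathrm i\,(y-u_i(x))/M .
\]
These maps agree along $G$, since $|\dd x|$ does. They define a piecewise smooth homeomorphism $X\to\Phi X$ in the class of the marking. The dilatation $k$ of a linear map $A$ satisfies $k+1/k=\operatorname{tr}(A^tA)/\det A$. By \eqref{eq:slope}, the pointwise dilatation of $f$ satisfies
\[
k+\frac1k=M+\frac{1+u_i'^2}{M}\le2M .
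\]
This is the first inequality.

The minimum of $y$ on an edge is attained at a vertex, where $r(e)/y=1/\sin\varphi$ by Lemma~\ref{lem:triangle}. Since $\alpha\le\varphi\le\pi-\alpha$, the second inequality follows.
\end{proof}

\begin{remark}
In the terminology of \cite{SWW}, $\vartheta=-\log\lambda$ is the diamond shear. Suppose that $|\vartheta(e)-\vartheta(e')|\le\frac12\log2$ whenever $e,e'$ are sides of one triangle of some ideal triangulation. Then no Euclidean triangle is obtuse, so the simplicial coordinates are nonnegative and the triangulation can serve as $\Delta$ \cite{Pen87}. Moreover $\cos\alpha\le3/4$, and we obtain $K(X,\Phi X)\le\sqrt7$.
\end{remark}

\subsection{Lengths of closed curves}

\begin{thm}\label{thm:length}
Every closed geodesic $\gamma$ of $X$, simple or not, satisfies
\[
\frac1\pi\int_\gamma y\,\dd s\le L(\gamma)\le\int_\gamma y\,\dd s .
\]
\end{thm}

The metric $y\,\dd s$ is the Euclidean metric $|\dd z|$ on each cell. An edge of $G$ can be almost vertical, and then its width is negligible compared to its Euclidean length. The next lemma will show that a reduced cycle reaches such edges only after accumulating enough width.

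\begin{lem}\label{lem:descent}
Suppose that $y$ decreases along a half-edge $e$ as it leaves a vertex $v$. Then $y$ increases along every other half-edge $e'$ leaving $v$, and $r(e')>r(e)$.
\end{lem}

\begin{proof}
The vertical rays from $v$ divide the directions at $v$ into at least three sectors, and each sector is bisected by one half-edge. If the sector has angle $\theta$, then the derivative of $\log y$ along its half-edge is $\cos(\theta/2)$, and the radius is $y(v)/\sin(\theta/2)$. So the sector of $e$ has angle $\theta\ge\pi$, and that of $e'$ has angle $\theta'<2\pi-\theta\le\pi$. Thus $\cos(\theta'/2)>0$ and $\sin(\theta'/2)<\sin(\theta/2)$.
\end{proof}

\begin{lem}\label{lem:cycle}
Every reduced cycle $c$ of $G$ satisfies $\int_cy\,\dd s\le\frac\pi2\int_c|\dd x|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:descent}, the function $y$ along $c$ has no local maximum at a vertex. Hence $c$ is a union of arcs, each of which starts at the top of a semicircle, of radius $r_0$ say, and descends monotonically to a height $r_0\cos\phi$ with $0<\phi<\pi/2$. By the same lemma, all edges on such an arc have radius $r\le r_0$. Therefore
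\[
q(y):=\Big|\frac{\dd x}{\dd y}\Big|=\frac{y}{\sqrt{r^2-y^2}}\ge\frac y{\sqrt{r_0^2-y^2}}=:q_0(y).
\]
The function $h(q)=\sqrt{1+q^2}-\frac\pi2q$ is decreasing. On the arc we get
\[
\int\Big(|\dd z|-\frac\pi2|\dd x|\Big)=\int_{r_0\cos\phi}^{r_0}h(q)\,\dd y\le\int_{r_0\cos\phi}^{r_0}h(q_0)\,\dd y=r_0\Big(\phi-\frac\pi2\sin\phi\Big)\le0 .
\]
Summing over the arcs gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Project $\gamma$ vertically onto $G$ in each cell. The result is a homotopic closed path of total width $\int_\gamma|\dd x|\le\int_\gamma y\,\dd s$. This gives the upper bound.

For the lower bound, lift $\gamma$ and its reduced cycle $c$ to the annular cover associated with $\gamma$. Let $P$ be the nearest point projection onto $\gamma$. At a point $z$ at distance $t$ from $\gamma$ we have $\|\dd P\|=1/\cosh t$ and $y(z)\ge e^{-t}y(Pz)$. Since $P\circ c$ has degree one and $e^{-t}\cosh t\ge1/2$,
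\[
\int_cy\,\dd s\ge\frac12\int_\gamma y\,\dd s .
\]
By Lemma~\ref{lem:cycle}, the left side is at most $\frac\pi2L(\gamma)$.
\end{proof}

\section{Extremal length on Strebel surfaces}\label{sec:strebel}

In this section $Y$ is the Strebel surface of $(G,w)$, and constants depend only on $g$ and $n$.

\subsection{Annuli around subgraphs}

A connected subgraph $H\subset G$, possibly a single vertex, is itself a ribbon graph and so has boundary circuits.

\begin{lem}\label{lem:annulus}
Suppose that $H$ has total width at most $a$, and that every other edge with an endpoint in $H$ has width greater than $b$. Let $F$ be a boundary circuit of $H$ that is not a face of $G$. Then $Y$ contains an embedded annulus foliated by closed curves $O(\rho)$, $0<\rho<b/2$, homotopic to $F$. The parameter $\rho$ has unit gradient in the flat metric, and $O(\rho)$ has length at most $2a+2\pi N\rho$. If $H$ is a tree, then $O(\rho)$ bounds a disk, namely the $\rho$-neighborhood of $H$.
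\end{lem}

\begin{proof}
The half-edges leaving $H$ cut $F$ into at least one and at most $2N$ intervals, some of which may be points. Their total length is at most $2a$. Each interval lies on the boundary of a half-cylinder, between two edges of width greater than $b$. The points of that half-cylinder at distance $\rho$ from the interval form a horizontal segment and two quarter circles. These arcs are disjoint because $2\rho<b$. They end on the outgoing edges at distance $\rho$ from $H$, so they join up into a closed curve $O(\rho)$ with the stated properties.
\end{proof}

By the length--area inequality, the modulus of this annulus is at least
\begin{equation}\label{eq:modulus}
\int_0^{b/2}\frac{\dd\rho}{2a+2\pi N\rho}=\frac1{2\pi N}\log\Big(1+\frac{\pi Nb}{2a}\Big).
\end{equation}

\subsection{Comparison with the equilateral surface}

Let $Y_\Delta$ be the Strebel surface of the trivalent graph dual to $\Delta$, with all edges of length one. The surfaces $Y_\Delta$ lie in finitely many orbits of the mapping class group. Simple closed geodesics of $Y_\Delta$ stay in a compact set, so $|\beta|\le C\ell_{Y_\Delta}(\beta)$. With \eqref{eq:mas} this gives
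\begin{equation}\label{eq:model}
\Ext_{Y_\Delta}(\beta)\ge|\beta|^2/C
\end{equation}
for every simple curve $\beta$.

\begin{prop}\label{prop:model}
Let $W$ be the total width of $G$, let $s$ be the least width of an embedded cycle, and put $\Lambda=\log(2+W/s)$. Then $K(Y,Y_\Delta)\le C\Lambda$, and every simple curve $\beta$ satisfies
\[
\frac{|\beta|^2}{C\Lambda}\le\Ext_Y(\beta)\le C\Lambda|\beta|^2 .
\]
\end{prop}

\begin{proof}
It suffices to prove the upper bound on $\Ext_Y(\beta)$. Indeed, by \eqref{eq:ker} and \eqref{eq:model} it implies $K(Y,Y_\Delta)\le C\Lambda$, and the lower bound then follows from the same two formulas.

Let $A=10N$. One of the $N+1$ intervals $(sA^{-k-1},sA^{-k}]$, $0\le k\le N$, contains no width of an edge. Call it $(t,At]$. Since $Nt<s$, the edges of width at most $t$, together with all vertices, form a forest. We call the remaining edges \emph{long}. Note that $\log(W/t)\le C\Lambda$. Let $\sigma|\dd z|$ be a conformal metric of area one on $Y$.

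For each component $H$ of the forest, apply Lemma~\ref{lem:annulus} with $a=Nt$ and $b=10Nt$. The curves $O(\rho)$ with $Nt\le\rho\le2Nt$ sweep out flat area at most $Ct^2$. By the Cauchy--Schwarz inequality, one of them has $\sigma$-length at most $C$. Let $D_H$ be the disk it bounds. These disks are pairwise disjoint.

Identify a long edge $e$ with an interval $[0,w]$ on the boundary of an adjacent half-cylinder, and put $d(x)=\min(x,w-x)$. For $1/2\le k\le1$ consider the path
\[
\tau_k(x)=x+\mathrm ik\,d(x),\qquad t\le x\le w-t .
\]
Its endpoints lie in the disks containing the ends of $e$. If $R$ is the region swept out by these paths, then
\[
\int_{1/2}^1\int_{\tau_k}\sigma|\dd z|\,\dd k\le\sqrt2\iint_R\frac{\sigma}{d(x)}\,\dd x\,\dd y\le\sqrt2\Big(\iint_R\frac{\dd x\,\dd y}{d(x)^2}\Big)^{1/2}=\Big(2\log\frac w{2t}\Big)^{1/2}.
\]
So some $\tau_k$ has $\sigma$-length at most $C\sqrt\Lambda$. Let $\tau_e$ be its part outside the disks.

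The reduced cycle of $\beta$ runs over long edges at most $|\beta|$ times. Replace each long edge $e$ by $\tau_e$, and join consecutive paths along the circles $\partial D_H$. The homotopy class is unchanged because the $D_H$ are disks. The new representative has $\sigma$-length at most $C\sqrt\Lambda\,|\beta|$, as required.
\end{proof}

\section{Relation to the systole}\label{sec:systole}

From now until the end of this section, constants depend on $g$, $n$ and $p$. We write $Y=\Phi X$ and $\ell=\min(\sys(X),1/e)$.

\begin{thm}\label{thm:main}
For all $X\in\T_{g,n}$,
\[
\frac{C^{-1}}{\ell\log(1/\ell)}\le K(X,Y)\le\frac C{\ell\log(1/\ell)} .
\]
\end{thm}

\subsection{Widths and short curves}

\begin{lem}\label{lem:girth}
The quantity $\Lambda$ of Proposition~\ref{prop:model} is at most $C\log(1/\ell)$.
\end{lem}

\begin{proof}
In the cusp regions bounded by horocycles of length one we have $y\ge\min p_i$. By the thick--thin decomposition, every point of $X$ is within distance $C\log(1/\ell)$ of such a region. Hence $y\ge\ell^{C}$ on $X$.

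An embedded cycle of $G$ is homotopically nontrivial. If it is peripheral, it is a face and has width $p_i$ for some $i$. Otherwise its width is at least $\ell^{C+1}/\pi$ by Theorem~\ref{thm:length}. Since $W=\frac12\sum p_i$, the claim follows.
\end{proof}

\begin{lem}\label{lem:short}
There is $\varepsilon_0>0$ such that every simple geodesic $\gamma$ of length $\ell_\gamma\le\varepsilon_0$ in $X$ satisfies $\Ext_Y(\gamma)\le C/\log(1/\ell_\gamma)$.
\end{lem}

\begin{proof}
We take $\varepsilon_0\le1/e$, and let $y_0$ be the height of a point of $\gamma$. By Theorem~\ref{thm:length}, $L(\gamma)\le2\ell_\gamma y_0$. A closed geodesic $\alpha$ crossing $\gamma$ has length at least $1$ by the collar lemma. On a unit segment of $\alpha$ centered at a crossing point we have $y\ge y_0/2$. Applying Theorem~\ref{thm:length} again, we find
\begin{equation}\label{eq:cross}
i(\alpha,\gamma)>0\quad\Longrightarrow\quad L(\alpha)\ge\frac{y_0}{2\pi}\ge\frac{L(\gamma)}{4\pi\ell_\gamma}.
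\end{equation}

Define $A$ by $4NA^{N+1}=1/(4\pi\ell_\gamma)$, and choose $\varepsilon_0$ so small that $A>1$. There is $t=A^kL(\gamma)$ with $0\le k\le N$ such that no edge has width in $(t,At]$. The edges of width at most $t$ form a subgraph containing the reduced cycle of $\gamma$. Let $H$ be the component containing this cycle.

Using a spanning tree, we generate $\pi_1(H)$ by loops of width at most $2Nt$. These loops and their pairwise products have width at most $4Nt<L(\gamma)/(4\pi\ell_\gamma)$. By \eqref{eq:cross}, none of them crosses $\gamma$. In other words, each fixes a vertex of the tree dual to the lifts of $\gamma$. By Serre's lemma \cite[Sec.\,I.6.5]{Ser}, the whole group $\pi_1(H)$ then fixes a vertex, so no loop in $H$ crosses $\gamma$.

The cover of $X$ corresponding to $\pi_1(H)$ is homeomorphic to the interior of a ribbon neighborhood of $H$. In this cover $\gamma$ lifts to a simple closed geodesic that is crossed essentially by no closed curve. Therefore $\gamma$ is homotopic to a boundary circuit of $H$. This circuit is not a face of $G$, because $\gamma$ is not peripheral. Lemma~\ref{lem:annulus} and \eqref{eq:modulus}, with $a=Nt$ and $b=At$, now give an annulus around $\gamma$ of modulus at least
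\[
\frac1{2\pi N}\log\Big(1+\frac{\pi A}2\Big)\ge\frac1C\log\frac1{\ell_\gamma}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bounded}
The curves of Theorem~\ref{thm:marking} satisfy $|\gamma_j|\le C$ and $|\kappa_j|\le C$.
\end{lem}

\begin{proof}
Each arc of $\Delta$ is homotopic to the union of two vertical rays issuing from a point of $G$. Along a vertical ray the $1$-Lipschitz function $\log y$ grows at unit speed. So the ray is minimizing, and it contains the only minimizing segment between any two of its points. A minimizing segment therefore meets a vertical ray in a connected set. By Theorem~\ref{thm:marking}(i), each $\gamma_j$ and $\kappa_j$ has a representative meeting each arc of $\Delta$ in a bounded number of components.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the lower bound. Since $K\ge1$, we may assume that $\ell=\sys(X)$. Let $\gamma$ be a shortest closed geodesic, which is then simple. We have $\Ext_X(\gamma)\le\ell$ by \eqref{eq:mas}. Proposition~\ref{prop:model} and Lemma~\ref{lem:girth} give $\Ext_Y(\gamma)\ge1/(C\log(1/\ell))$. Now apply \eqref{eq:ker}.

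For the upper bound, let $\beta$ be a simple curve and write $\ell_j=\ell_X(\gamma_j)$. By Lemma~\ref{lem:bounded}, the intersection number of $\beta$ with any $\gamma_j$ or $\kappa_j$ is at most $C|\beta|$. So Theorem~\ref{thm:marking}(ii) gives
\[
\Ext_X(\beta)\le C|\beta|^2+C\sum_{\ell_j\le\varepsilon_0}\frac{i(\beta,\gamma_j)^2}{\ell_j}.
\]
We bound the first term by Proposition~\ref{prop:model} and Lemma~\ref{lem:girth}, and the others by \eqref{eq:int} and Lemma~\ref{lem:short}:
\[
|\beta|^2\le C\log(1/\ell)\Ext_Y(\beta),\qquad i(\beta,\gamma_j)^2\le\frac{C\,\Ext_Y(\beta)}{\log(1/\ell_j)}.
\]
On $(0,1/e]$ the function $x\log(1/x)$ is increasing and $x\log^2(1/x)$ is bounded. Hence
\[
\frac{\Ext_X(\beta)}{\Ext_Y(\beta)}\le C\log\frac1\ell+\frac C{\ell\log(1/\ell)}\le\frac{C'}{\ell\log(1/\ell)},
\]
and \eqref{eq:ker} finishes the proof.
\end{proof}

\begin{cor}\label{cor:lip}
Suppose that $\ell=\sys(X)\le1/e$. Then there are $X',X''\in\T_{g,n}$ with
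\begin{align*}
d_T(X,X')&\le C,&d_T(\Phi X,\Phi X')&\ge\log\frac1{\ell\log(1/\ell)}-C,\\
d_T(X,X'')&\ge\frac12\log\frac1\ell-C,&d_T(\Phi X,\Phi X'')&\le\frac12\log\log\frac1\ell+C.
\end{align*}
In particular, neither $\Phi$ nor $\Phi^{-1}$ is Lipschitz up to an additive error.
\end{cor}

\begin{proof}
Let $\gamma=\gamma_j$ be a shortest closed geodesic, let $\kappa=\kappa_j$, and let $T$ be the Dehn twist about $\gamma$. Put $k=\lfloor1/\ell\rfloor$ and $X'=T^kX$. The collar of $\gamma$ has modulus at least $1/(C\ell)$, and spreading the $k$ twists evenly over it shows that $d_T(X,X')\le C$.

By equivariance $\Phi X'=T^kY$. Proposition~\ref{prop:model} with Lemmas~\ref{lem:girth} and \ref{lem:bounded} gives $\Ext_Y(\kappa)\le C\log(1/\ell)$. Since $i(\kappa,T^{-k}\kappa)\ge k$, it follows from \eqref{eq:ker} and \eqref{eq:int} that
\[
K(Y,T^kY)\ge\frac{\Ext_Y(T^{-k}\kappa)}{\Ext_Y(\kappa)}\ge\frac{k^2}{\Ext_Y(\kappa)^2}\ge\frac1{C\ell^2\log^2(1/\ell)}.
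\]

Next put $X''=\Phi^{-1}(Y_\Delta)$. Proposition~\ref{prop:model} and Lemma~\ref{lem:girth} give the bound on $d_T(\Phi X,\Phi X'')$. By equivariance, the possible surfaces $X''$ lie in finitely many orbits of the mapping class group. So $\Ext_{X''}(\gamma)\ge1/C$, while $\Ext_X(\gamma)\le\ell$.
\end{proof}

\section{Counterexample in the thick part}\label{sec:thick}

In this section $c$ and $C$ are absolute constants.

\begin{thm}\label{thm:thick}
For every large even $n$ there are $X\in\T_{0,n}$ with $\sys(X)>3$ and weights with $\max p_i\le2\min p_i$ such that $M\le3n$ and
\[
c\,\frac n{\log n}\le K(X,\Phi_pX)\le6n .
\]
\end{thm}

In particular, the bound $K\le2M$ from Proposition~\ref{prop:angle} cannot be improved by more than a logarithmic factor.

\begin{proof}
Let $\Pi$ be the ideal polygon in the unit disk with vertices $\zeta_j=e^{(2j-1)\pi\mathrm i/n}$, and let $X$ be its double. Two sides of $\Pi$ with $k\ge1$ sides between them are at a distance $d$ given by
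\[
\sinh^2\frac d2=\frac{\sin(k\pi/n)\sin((k+2)\pi/n)}{\sin^2(\pi/n)}.
\]
For nonadjacent sides this is at least $1$. Every closed geodesic crosses two nonadjacent sides, so $\sys(X)\ge4\operatorname{arcsinh}1>3$.

\smallskip
\emph{The horoballs.} Put $c_j=\Re\zeta_j$, and choose the horoball at $\zeta_j$ whose height function is
\[
y_j(z)=(2-c_j^2)\,\frac{1-|z|^2}{|z-\zeta_j|^2}.
\]
The horocycle at $\zeta_j$ through the origin has length $2\cot(\pi/n)$ between the two adjacent sides of $\Pi$. So $p_j=4(2-c_j^2)\cot(\pi/n)\le3n$, and the ratio of any two weights is at most $2$.

At an interior point of $\Pi$, a horoball whose center is not a vertex of $\Pi$ has smaller height than its reflection in the side separating that center from $\Pi$. Hence $y=\max_jy_j$ on $\Pi$, and $\Pi$ contains exactly one half of each cell. In the Klein coordinate $\xi$ we have
\[
y_j=(2-c_j^2)\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\zeta_j}.
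\]
A point $\xi\in\Pi$ is a convex combination of the $\zeta_j$, so $\xi\cdot\zeta_j\ge|\xi|^2$ for some $j$. Thus $y\ge1$ on $X$. The horoballs bounded by horocycles of length one are disjoint, so $r(e)\le\max p_j$ for every edge. This gives $M\le3n$, and the upper bound follows from Proposition~\ref{prop:angle}.

\smallskip
\emph{The edges on the real diameter.} At a real point $\xi=\tau$, and for $c_j>c_k$, a direct computation shows that
\[
y_j>y_k\iff\tau>Q(c_j,c_k),\qquad Q(a,b)=\frac{a+b}{2+ab}.
\]
On $[-1,1]^2$ we have $|Q|\le2/3$, and both partial derivatives of $Q$ are at least $1/9$. Let $J$ be the set of indices $j$ with $\Im\zeta_j>0$ and $|c_j|\le1/2$, so that $\#J\ge cn$. For $j\in J$, on the interval
\[
Q(c_j,c_{j+1})<\tau<Q(c_j,c_{j-1})
\]
the height is attained exactly by the horoballs at $\zeta_j$ and $\bar\zeta_j$. This interval is therefore an edge $e_j$ of $G$, of hyperbolic length at least $(c_{j-1}-c_{j+1})/9\ge c/n$. Since $|\tau|\le2/3$ and $|c_j|\le1/2$, the angle between $e_j$ and the rays to $\zeta_j$ stays away from $0$ and $\pi$. By \eqref{eq:slope}, $w(e_j)\ge c/n$.

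\smallskip
\emph{A distorted quadrilateral.} Let $\Pi'\subset\Phi X$ be the image of $\Pi$ under the marking. The reflection exchanging the two copies of $\Pi$ acts anticonformally on both $X$ and $\Phi X$. By uniqueness, the Teichm\"uller map commutes with it, and so maps $\Pi$ to $\Pi'$ preserving the vertices. Let $U$ be the union of the sides having an endpoint $\zeta_j$ with $j\in J$, and let $\bar U$ be its complex conjugate. A conformal map of $\Pi$ onto the disk fixing $0$ sends the vertices to equally spaced points. So the paths joining $U$ to $\bar U$ in $\Pi$ have modulus at most $C$. It remains to show that the corresponding modulus in $\Pi'$ is at least $cn/\log n$.

For $j\in J$, the polygon $\Pi'$ contains the half-strip $[0,p_j/2]\times[0,\infty)$, whose vertical sides lie in $U$. The edge $e_j$ is an interval $[a,a+w]$ of its base. Consider the rays from the point $(a+w/2,-w)$ that lean to the right by an angle $\psi$ from the vertical, where $1/4\le\tan\psi\le1/2$. They enter the half-strip through $e_j$ at distance at least $w$ from their origin. They reach the right side at distance at most $5p_j/2$. These segments thus have modulus at least
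\[
\frac{\arctan\frac12-\arctan\frac14}{\log(5p_j/2w)}\ge\frac c{\log n}.
\]
Complex conjugation induces a symmetry of $\Pi'$ fixing $e_j$ pointwise. Joining each segment to its mirror image gives a family of paths from $U$ to $\bar U$ with at least half this modulus. The families for different $j\in J$ lie in different half-strips, so their moduli add up to at least $cn/\log n$.
\end{proof}

\end{document}
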